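\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{case}{Case}
\newtheorem{subcase}{Subcase}[case]
\newcommand{\p}{\partial}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\allowdisplaybreaks

\title{Complete Lie symmetry classification of coupled nonlinear cross-diffusion systems in radial geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The group classification problem is solved for two-component radial cross-diffusion systems with arbitrary nonzero capacity functions, an arbitrary nonsingular diffusion matrix and any real value of the geometric parameter $\nu$. No ansatz is imposed on the generators. The constitutive functions are encoded in an affine connection and a tensor on the state plane, which reduces the determining system to four equations. The maximal invariance algebra of a nonlinear system is shown to consist of three parts: the kernel, an algebra of state-space fields which is zero or has one of twelve normal forms, and generators of seven explicit types which depend on the radial variable. When finite, its dimension is at most $9$ for $\nu=0,3$ and at most $8$ otherwise, and both bounds are attained. Contrary to a recent claim, there are fully coupled, non-linearizable systems with projective symmetry in every geometry. Cylindrical and spherical geometry also have symmetries of their own.
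\end{abstract}

\noindent\textbf{\textit{Keywords:}} Lie symmetries, group classification, cross-diffusion, constitutive functions, radial geometry.

\section{Introduction}
When heat and mass are transported together, each gradient drives both fluxes, and the capacities and transport coefficients vary with the state of the medium. The symmetries of such a model, and with them its reductions and invariant solutions, are decided by these material laws. Group classification asks for all laws that enlarge the symmetry algebra, together with the full algebra in each case. The general method is described by Ovsiannikov \cite{ovs} and Olver \cite{olver}.

The equation $u_t=(f(u)u_x)_x$ was classified by Ovsiannikov \cite{ovs59}, and its radial version was studied by Sophocleous \cite{soph}. For systems, Baikov, Gladkov and Wiltshire \cite{bgw} found families of diffusion matrices with additional symmetries, and Kontogiorgis and Sophocleous \cite{ks} treated diagonal matrices. Galilei-invariant nonlinear systems were constructed by Fushchych and Cherniha \cite{fc}. Stepanova and Meleshko \cite{sm} classified a Cartesian heat and mass transfer model with Soret and Dufour effects. Most recently, Voloshyn, Serov and Vaneeva \cite{vsv1,vsv2} considered $U_t=(F(U)U_x)_x$ with $U\in\mathbb R^2$ and $\operatorname{tr}F\det F\neq0$. They singled out nine subclasses with symmetry extensions, classified the first three, and left the other six to a later paper.

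A geometric view of diffusion systems is also available. Dmitrieva, Neufeld, Sharipov and Tsaregorodtsev \cite{dnst} showed that symmetries acting only on the dependent variables are affine Killing fields of a connection that preserve the diffusion tensor. Paliathanasis and Tsamparlis \cite{pt} related general point symmetries of evolution systems to collineations. Linear first integrals of connections on surfaces were studied by Contatto and Dunajski \cite{cd}, and locally homogeneous connections on surfaces by Opozda \cite{op} and by Guillot and S\'anchez Godinez \cite{gs}. We borrow this point of view.

In a cylinder, a sphere or a tapered channel, $\p_z^2$ is replaced by $\Delta_\nu=\p_z^2+\nu z^{-1}\p_z$, and the model becomes
\begin{equation}\label{sys}
\begin{aligned}
C_1(u,v)\,u_t&=z^{-\nu}\big[z^\nu\big(K(u,v)u_z+L(u,v)v_z\big)\big]_z,\\
C_2(u,v)\,v_t&=z^{-\nu}\big[z^\nu\big(M(u,v)u_z+D(u,v)v_z\big)\big]_z .
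\end{aligned}
\end{equation}
Singh and Radhika \cite{sr} obtained the kernel of this class and, for selected constitutive functions, translations, scalings and rotations of $(u,v)$. They concluded that larger algebras require a degenerate or linearizable system.

Here we classify \eqref{sys} completely, for every $\nu$. Theorem~\ref{T1} gives the maximal invariance algebra of each system, Theorem~\ref{T2} gives the normal forms of the constitutive functions, and Corollary~\ref{cor} gives sharp dimension bounds. The conclusion of \cite{sr} turns out to be false. For $\nu=0$ our results overlap with the works above, and we claim no priority for individual Cartesian cases. They do cover all nine subclasses of \cite{vsv1,vsv2}, without the trace condition. Our normal forms are taken up to arbitrary changes of the dependent variables, which is coarser than the affine equivalence used there.

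\section{Lie symmetries of the governing system}
Throughout, $\nu\in\mathbb R$, $z>0$, and the constitutive functions are real-analytic on a simply connected domain, with
\[
C_1C_2\,(KD-LM)\neq0 .
\]
Generators are analytic. Normal forms are local and hold near a generic point of the state plane. Put
\[
U=\begin{pmatrix}u\\v\end{pmatrix},\quad
C=\begin{pmatrix}C_1&0\\0&C_2\end{pmatrix},\quad
A=\begin{pmatrix}K&L\\M&D\end{pmatrix},\quad P=A^{-1}C,
\]
and $\Gamma(p,q)=\frac12A^{-1}[(\p_pA)q+(\p_qA)p]$, where $\p_p$ is the derivative along the vector $p$. Then \eqref{sys} reads
\begin{equation}\label{geo}
P(U)\,U_t=\Delta_\nu U+\Gamma(U_z,U_z).
\end{equation}
By the chain rule, a change of dependent variables preserves this form. Under it, $P$ transforms as a $(1,1)$-tensor and $\Gamma$ as the Christoffel symbols of a torsion-free connection $\nabla$. Two systems are called \emph{equivalent} if their forms \eqref{geo} are related by such a change.

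The geodesic equation of $\nabla$ says that $A\dot U$ is constant. Thus the rows $K\,du+L\,dv$ and $M\,du+D\,dv$ are \emph{Killing forms}, that is, linear first integrals of the geodesics. Conversely, any two pointwise independent Killing forms can serve as the rows of $A$, with $C=AP$. This $C$ need not be diagonal. However, each of its rows is a one-form in two variables and so has an integrating factor. Taking the two first integrals as new dependent variables makes $C$ diagonal. Hence every pair $(A,P)$ of nonsingular matrices defines a system equivalent to one of the form \eqref{sys}, and we give normal forms as such pairs.

If $\nabla$ is flat, there are \emph{affine coordinates} in which $\Gamma=0$, and we may take $A=I$. The system is called \emph{linear} if, in addition, $P$ is constant in these coordinates. Otherwise it is called \emph{nonlinear}.

Consider a generator
\[
X=\tau\,\p_t+\xi\,\p_z+Q,\qquad Q=\eta\,\p_u+\phi\,\p_v,
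\]
with coefficients depending on $(t,z,u,v)$, and apply its second prolongation to \eqref{geo}. The coefficient of $U_{zt}$ is twice the total $z$-derivative of $\tau$, so $\tau=\tau(t)$. Now eliminate $U_t$, and write $\omega=\xi_U$. The terms bilinear in $p=U_z$ and $q=U_{zz}$ give
\[
\omega(P^{-1}q)\,Pp=\omega(q)\,p+2\,\omega(p)\,q .
\]
Setting $q=p$ and applying $\omega\circ P^{-1}$ yields $\omega(p)\,\omega(P^{-1}p)=0$ for all $p$. Hence $\omega=0$ and $\xi=\xi(t,z)$. The prolonged coefficients are therefore
\begin{align*}
Q^{(t)}&=Q_t+Q_UU_t-\tau_tU_t-\xi_tp,\qquad Q^{(z)}=Q_z+Q_Up-\xi_zp,\\
Q^{(zz)}&=Q_{zz}+2Q_{zU}p+Q_{UU}(p,p)+Q_UU_{zz}-\xi_{zz}p-2\xi_zU_{zz},
\end{align*}
and the invariance criterion is
\[
(\p_QP)U_t+PQ^{(t)}-Q^{(zz)}-\frac\nu zQ^{(z)}+\frac{\nu\xi}{z^2}\,p-(\p_Q\Gamma)(p,p)-2\Gamma(p,Q^{(z)})=0 .
\]
Eliminate $U_{zz}$ by \eqref{geo}. The terms in $U_t$ and the terms of degree $2$, $1$, $0$ in $p$ give the determining equations
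\begin{subequations}\label{DE}
\begin{align}
\Lie_QP&=(\tau_t-2\xi_z)P,\label{Da}\\
\Lie_Q\nabla&=0,\label{Db}\\
2\nabla Q_z&=\beta I-\xi_tP,\qquad \beta:=\xi_{zz}-\nu(\xi/z)_z,\label{Dc}\\
PQ_t&=\Delta_\nu Q.\label{Dd}
\end{align}
\end{subequations}
Here $Q$ is viewed as a family of vector fields on the state plane, and
\begin{gather*}
\Lie_YP=\p_YP+PY_U-Y_UP,\qquad (\nabla Y)p=Y_Up+\Gamma(p,Y),\\
(\Lie_Y\nabla)(p,p)=Y_{UU}(p,p)+(\p_Y\Gamma)(p,p)+2\Gamma(p,Y_Up)-Y_U\Gamma(p,p).
\end{gather*}

A field with $\Lie_Y\nabla=0$ is an affine Killing field. We use three standard facts about such fields \cite[Ch.~VI]{kn}. They satisfy $\nabla^2_{p,q}Y+\mathcal R(Y,p)q=0$, where $\mathcal R$ is the curvature. They are determined by their $1$-jet at a point, and are linear in normal coordinates centred at a zero. Finally, local ones extend to the whole domain. Consequently
\[
\h=\{Y:\ \Lie_Y\nabla=0,\ \ \Lie_YP=\lambda(Y)P\ \text{ with }\lambda(Y)\in\mathbb R\}
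\]
is a finite-dimensional Lie algebra, which does not change when the domain is shrunk. The linear form $\lambda$ vanishes on commutators. Taking a trace gives
\begin{equation}\label{lam}
2\lambda(Y)=Y(\ln|\det P|),
\end{equation}
so $\lambda$ also vanishes on fields that have a zero. Equations \eqref{Da} and \eqref{Db} say that $Q$ is an $\h$-valued function of $(t,z)$ with
\begin{equation}\label{lamQ}
\lambda(Q)=\tau_t-2\xi_z .
\end{equation}
In particular, the system admits the algebra $\g_0$ spanned by
\begin{equation}\label{g0}
\p_t,\qquad 2t\p_t+z\p_z,\qquad \p_z\ \ (\text{for }\nu=0),\qquad Y+\lambda(Y)\,t\p_t\ \ (Y\in\h).
\end{equation}

\begin{lemma}\label{L1}
A symmetry with $Q_z=0$ belongs to $\g_0$.
\end{lemma}
\begin{proof}
By \eqref{Dd}, $Q_t=0$. By \eqref{lamQ}, $\xi=(\frac12\tau_t+k)z+b(t)$ with $k$ constant. Then \eqref{Dc} reads $\nu bz^{-2}I=(\frac12\tau_{tt}z+b_t)P$, so $\nu b=\tau_{tt}=b_t=0$.
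\end{proof}

\begin{lemma}\label{L2}
If $Y$ and $Z=PY$ both lie in $\h$, then $\lambda(Y)=\lambda(Z)=0$ and $[Y,Z]=0$.
\end{lemma}
\begin{proof}
Let $Y\ne0$, so that $Z\neq0$. We have $[Y,Z]=(\Lie_YP)Y=\lambda(Y)Z$. Also $0=[Z,PY]=\lambda(Z)PY+P[Z,Y]$, so $[Y,Z]=\lambda(Z)Y$. Applying $\lambda$ gives $\lambda(Y)\lambda(Z)=0$. Since $\lambda(Y)Z=\lambda(Z)Y$, both numbers vanish.
\end{proof}

By \eqref{Dd}, Lemma~\ref{L2} applies to $Y=Q_t$. With \eqref{lamQ}, every symmetry therefore satisfies
\begin{equation}\label{xi}
\tau_{tt}=2\xi_{tz},\qquad \Delta_\nu(\xi_z)=0 .
\end{equation}

\section{Classification of the constitutive functions}
Cases 1--3 find all generators outside $\g_0$, and Cases 4--6 classify $\h$. We write $E=u\p_u+v\p_v$ and $N_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and we fix the functions
\[
\psi=\begin{cases}z^{1-\nu},&\nu\ne1,\\ \ln z,&\nu=1,\end{cases}\qquad
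\zeta=\begin{cases}z^2/(2+2\nu),&\nu\ne-1,\\ \frac12z^2\ln z,&\nu=-1.\end{cases}
\]
They satisfy $\Delta_\nu\psi=0$ and $\Delta_\nu\zeta=1$.

\begin{case}
The connection is not flat. Then no nonzero $Y\in\h$ has $\nabla Y=cI$ with $c$ constant. Indeed, this would give $\mathcal R(Y,\cdot)=0$, and hence $\mathcal R=0$ on a surface.

Let $X\notin\g_0$, and choose $(t,z)$ with $Q_z\ne0$. By \eqref{Dc}, $\xi_t\ne0$ there, and the value $G\in\h$ of $-2Q_z/\xi_t$ at this point satisfies $\nabla G=P+cI$ for a constant $c$. For all $(t,z)$ we then have $\nabla(2Q_z+\xi_tG)=(\beta+c\xi_t)I$, so
\[
2Q_z=-\xi_tG,\qquad \beta=-c\,\xi_t .
\]
Since $\Lie_GP=\Lie_G\nabla G=\nabla[G,G]=0$, we have $\lambda(G)=0$. Thus $\xi_{zz}=0$ by \eqref{lamQ}, and $\xi=(\frac12\tau_t+k)z+b(t)$ by \eqref{xi}. The relation $\beta=-c\xi_t$ becomes $\nu bz^{-2}=-c(\frac12\tau_{tt}z+b_t)$. As $\xi_t\not\equiv0$, it gives $\nu b=0$ and $c=0$. So $P=\nabla G$, which determines $G$ uniquely, and
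\[
Q=-\big(\tfrac18\tau_{tt}z^2+\tfrac12b_tz\big)G+Y(t),\qquad Y(t)\in\h .
\]
Equation \eqref{Dd} now splits into
\[
\tau_{ttt}=b_{tt}=0,\qquad Y_t=-\tfrac14(1+\nu)\tau_{tt}P^{-1}G .
\]
Modulo $\g_0$, we are left with the Galilei and projective generators
\begin{align*}
X_1&=t\p_z-\tfrac12zG &&\text{if }\nu=0,\\
X_2&=t^2\p_t+tz\p_z-\tfrac14z^2G-\tfrac12(1+\nu)\,t\,P^{-1}G &&\text{if }\nu=-1\text{ or }P^{-1}G\in\h .
\end{align*}
Conversely, these satisfy \eqref{DE}. For $X_2$ with $\nu\neq-1$, one uses $\lambda(P^{-1}G)=0$ from Lemma~\ref{L2}.
\end{case}

\begin{case}
The connection is flat and $P$ is not constant in affine coordinates. The elements of $\h$ are affine in $U$, so the left side of \eqref{Dc} does not depend on $U$. Hence $\xi_t=0$, and \eqref{xi} gives $\tau_{tt}=0$ and $\xi''=kz^{-\nu}$ with $k$ constant. Up to terms independent of $U$,
\[
Q_z=\tfrac12\beta(z)U,\qquad \Delta_\nu Q=h(z)U,\qquad h:=\tfrac12(\beta'+\nu\beta/z).
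\]
The field $Y=Q_{tz}$ is independent of $U$, and by \eqref{Dd} the field $PY=(\Delta_\nu Q)_z\in\h$ has linear part $h'U$. If $Y=0$, then $h'=0$. If $Y\ne0$, Lemma~\ref{L2} gives $0=[Y,PY]=h'Y$. So $h$ is constant. On the other hand, direct calculation gives
\[
2z^3h=\nu\big[(2-\nu)(z\xi'-\xi)-kz^{2-\nu}\big],
\]
and the right side has zero derivative. Therefore $h=0$. For $\nu\neq0$ this is the Euler equation $z^2\xi''=(2-\nu)(z\xi'-\xi)$, while for $\nu=0$ the function $\xi$ is quadratic. Modulo $\g_0$, then, $\xi$ is a multiple of $z^{2-\nu}$ if $\nu\ne1$, and of $z\ln z$ if $\nu=1$.

\begin{subcase}
The multiple is nonzero, and we scale it to $1$. For $\nu\ne1$,
\[
\tfrac12\beta=(1-\nu)^2z^{-\nu},\qquad \lambda(Q_z)=-2(2-\nu)(1-\nu)z^{-\nu}.
\]
Fix $(t,z)$ and shift the origin of the state plane to the zero of $Q_z$. We obtain $E\in\h$ with $\lambda(E)=\mu:=2(2-\nu)/(\nu-1)$, so $P$ is homogeneous of degree $\mu$. Conversely, for such $P$, equations \eqref{DE} are satisfied by
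\[
X_3=z^{2-\nu}\p_z+(1-\nu)z^{1-\nu}E .
\]
For $\nu=1$ we have $\beta=0$ and $\lambda(Q_z)=-2/z$. Hence $\h$ contains a constant field on which $\lambda=-2$, and we take it to be $\p_v$. Then $P=e^{-2v}P_0(u)$, and \eqref{DE} is satisfied by
\[
X_4=z\ln z\,\p_z+(1+\ln z)\,\p_v .
\]
Subtracting $X_3$ or $X_4$ from $X$ leads to the next subcase.
\end{subcase}

\begin{subcase}
$\xi=0$. Now $Q_z$ is independent of $U$ and $\lambda(Q_z)=0$, so $P$ is constant along $Q_z$. For $X\notin\g_0$ such a direction exists. It is unique because $P$ is not constant, and we take it to be $\p_u$. Thus $P=P(v)$ and $Q=\varphi(t,z)\p_u+Y(t)$ with $Y(t)\in\h$. Equation \eqref{Dd} becomes
\begin{equation}\label{W}
Q_t=(\Delta_\nu\varphi)\,W,\qquad W:=P^{-1}\p_u .
\end{equation}
There are three possibilities.

If $W\notin\h$, both sides of \eqref{W} vanish, and the only new generator is $X_5=\psi\,\p_u$.

If $W\in\h$ is not a constant multiple of $\p_u$, then $\varphi_{tz}\p_u=(\Delta_\nu\varphi)_zW$ forces both coefficients to vanish. So $\Delta_\nu\varphi$ is constant, and the new generators are $X_5$ and $X_6=tW+\zeta\,\p_u$. Here $\lambda(W)=0$ by Lemma~\ref{L2}, so $X_6$ does satisfy \eqref{DE}.

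If $W=a^{-1}\p_u$ with $a$ constant, then $Y(t)-Y(t_0)$ can be absorbed into $\varphi$. We obtain $X_\varphi=\varphi\,\p_u$ for every solution of $a\varphi_t=\Delta_\nu\varphi$.
\end{subcase}
\end{case}

\begin{case}
The system is linear. Then $\lambda=0$ by \eqref{lam}, so $\xi=\frac12\tau_tz+b(t)$ and $Q=H(t,z)U+r(t,z)$, where $H$ commutes with $P$. Equation \eqref{Dc} gives
\[
H=-\frac{\nu b}{2z}I-\big(\tfrac18\tau_{tt}z^2+\tfrac12b_tz\big)P+H_0(t).
\]
Equation \eqref{Dd} says that $r$ solves the system and that
\[
\nu(2-\nu)b=\tau_{ttt}=b_{tt}=0,\qquad H_0'=-\tfrac14(1+\nu)\tau_{tt}I .
\]
Let $G$ be the field with components $PU$. The algebra is spanned by $\g_0$, the superposition fields $r$, the generator $X_2$ and, for $\nu\in\{0,2\}$, the generators $b\p_z-\frac{\nu b}{2z}E-\frac12b_tzG$ with $b=1,t$.
\end{case}

Cases 1 and 2 prove the first main result.

\begin{theorem}\label{T1}
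The maximal Lie invariance algebra $\g$ of a nonlinear system \eqref{sys} is spanned by the algebra $\g_0$ in \eqref{g0} and by those generators of Table~\ref{tab1} whose conditions are satisfied.
\end{theorem}

\begin{table}[ht]\centering\small
\caption{All generators outside $\g_0$ for nonlinear systems. Each condition in the flat case is understood in suitable affine coordinates.}\label{tab1}
\begin{tabular}{lll}\toprule
$\nabla$ & Condition & Generator\\\midrule
non-flat & $P=\nabla G$, $G\in\h$; $\nu=0$ & $X_1=t\p_z-\frac z2G$\\[2pt]
non-flat & $P=\nabla G$, $G\in\h$; $\nu=-1$ or $P^{-1}G\in\h$ & $X_2=t^2\p_t+tz\p_z-\frac{z^2}4G-\frac{1+\nu}2tP^{-1}G$\\[2pt]
flat & $\nu\ne1$, $P$ homogeneous of degree $\frac{2(2-\nu)}{\nu-1}$ & $X_3=z^{2-\nu}\p_z+(1-\nu)z^{1-\nu}E$\\[2pt]
flat & $\nu=1$, $P=e^{-2v}P_0(u)$ & $X_4=z\ln z\,\p_z+(1+\ln z)\p_v$\\[2pt]
flat & $P=P(v)$ & $X_5=\psi\,\p_u$\\[2pt]
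flat & $P=P(v)$, $P^{-1}\p_u\in\h\setminus\langle\p_u\rangle$ & $X_6=tP^{-1}\p_u+\zeta\,\p_u$\\[2pt]
flat & $P=P(v)$, $P\p_u=a\p_u$, $a$ constant & $X_\varphi=\varphi\,\p_u$, \ $a\varphi_t=\Delta_\nu\varphi$\\
\bottomrule
\end{tabular}
\end{table}

It remains to find $\h$ for nonlinear systems. The normal forms are collected in Table~\ref{tab2}. The algebra $\h$ acts by Lie derivatives on the space $\mathcal K$ of Killing forms. A Killing form $\alpha$ is determined by $\alpha$ and $d\alpha$ at one point \cite{cd}, so $\dim\mathcal K$ is $2$ or $3$. If $\alpha\ne0$ and $f\alpha$ are both Killing, the symmetric product of $df$ and $\alpha$ vanishes, so $f$ is constant. Hence any basis of a plane in $\mathcal K$ can be used as the rows of $A$ near a generic point.

\begin{lemma}\label{L3}
Every subalgebra of $\h$ of dimension one or two preserves a plane in $\mathcal K$.
\end{lemma}
\begin{proof}
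We may assume $\dim\mathcal K=3$. The subalgebra is solvable. If all its elements have real spectrum on $\mathcal K$, Lie's theorem gives a real invariant flag. Otherwise some $Y$ has a pair of non-real eigenvalues, and the corresponding real plane is $Y$-invariant. In dimension two, $Y$ is not a commutator, since commutators act nilpotently. So there is a basis $Y,Z$ with $[Y,Z]=\kappa Z$, $\kappa\in\mathbb R$. As $Z$ shifts the eigenvalues of $Y$ by $\kappa$, it preserves the same plane.
\end{proof}

Let $o$ be a point where the rank of $\h$ is maximal, and let $\mathfrak s$ be the subalgebra of fields vanishing at $o$. A \emph{collinear pair} is a two-dimensional subalgebra whose fields are everywhere proportional.

\begin{case}
$\mathfrak s=0$. If $\h\ne0$, then in suitable coordinates $\h$ is $\langle\p_u\rangle$, $\langle\p_u,\p_v\rangle$ or $\langle\p_u,E\rangle$. By Lemma~\ref{L3} we can choose $A$ so that each field of $\h$ acts on its rows by a constant matrix. With constant $R$ and $S$, this means, respectively,
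\[
A_u=RA;\qquad A_u=RA,\ \ A_v=SA;\qquad A_u=RA,\ \ uA_u+vA_v=SA .
\]
The last two systems are compatible exactly when $[R,S]=0$ and $[S,R]=R$, respectively. Integrating them together with $\Lie_YP=\lambda(Y)P$ gives rows 1--3. Conversely, a field that preserves the span of the rows of $A$ preserves $\nabla$.
\end{case}

\begin{case}
$\h$ contains a collinear pair. In suitable coordinates the pair is $\langle\p_u,u\p_u\rangle$ or $\langle\p_u,v\p_u\rangle$. It is spanned by fields having zeros, so $\lambda$ vanishes on it. Hence $P$ and $\Gamma$ depend only on $v$, and both are invariant under the matrix $\diag(1,0)$ or $N_0$, respectively.

For the first pair, $P=\diag(f(v),g(v))$ and only $\Gamma^u_{uv}$, $\Gamma^v_{vv}$ can be nonzero. A change of $v$ makes $\Gamma^v_{vv}=2\Gamma^u_{uv}$. For the second pair, $P=f(v)I+g(v)N_0$ and
\begin{equation}\label{Gam}
\Gamma^u_{uu}=\Gamma^v_{uu}=\Gamma^v_{uv}=0,\qquad \Gamma^v_{vv}=2\Gamma^u_{uv}.
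\end{equation}
The change $u\mapsto u+j(v)$ with $j''=\Gamma^u_{vv}$ removes $\Gamma^u_{vv}$. For both pairs we arrive at
\[
\Gamma(p,p)=\frac{K'(v)}{K(v)}\,dv(p)\,p
\]
for some function $K$, and this is the connection of $A=K(v)I$. It is invariant under $\p_u$ and $u\p_u$, so its Ricci tensor $\rho$ is a multiple of $dv^2$.

The algebra $\h$ preserves the foliation $v=\text{const}$. If $P$ is not scalar, this holds because $\p_u$ spans an eigenline of $P$. If $P=fI$, then $\h$ preserves $d\ln|f|$ and $\rho$, and these do not both vanish for a nonlinear system. Moreover, the geodesics are straight lines, so each $Y\in\h$ is a projective vector field. Consequently
\[
Y=\chi(v)\p_v+\big[(\tfrac12\chi'+c)u+c_1v+c_0\big]\p_u,\qquad \chi'''=0 .
\]
The condition $\Lie_Y\nabla=0$ reduces to
\begin{equation}\label{chi}
\chi'+\chi K'/K=\kappa=\text{const}.
\end{equation}
With $m=\lambda(Y)$, the condition on $P$ reduces to
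\begin{align*}
&\chi f'=mf,\quad \chi g'=mg,\quad \chi''=c_1=0 &&\text{for }P=\diag(f,g),\ f\ne g,\\
&\chi f'=mf,\quad \chi g'=(m+c-\tfrac12\chi')g &&\text{for }P=fI+gN_0 .
\end{align*}
The solutions with $\chi=0$ are the fields in rows 4--6. If a solution with $\chi\neq0$ exists, integration gives rows 7--9.

No further extension occurs. Indeed, by \eqref{chi} the fields $\chi\p_v$ form an algebra of dimension at most two. If the dimension is two, it is spanned by $\p_v,v\p_v$ or by $(v-v_0)\p_v,(v-v_0)^2\p_v$. The latter requires $P=fI+gN_0$. It is reduced to the former by $(u,v)\mapsto(u,1)/(v-v_0)$, which preserves the forms of $\Gamma$ and $P$. Each of $K,f,g$ is then a constant multiple of both an exponential and a power. So all three are constant, and the system is linear.
\end{case}

\begin{case}
$\mathfrak s\neq0$ and $\h$ has no collinear pair. Then $\h$ is transitive near $o$. Otherwise all its fields would be proportional, and passing repeatedly to isotropy subalgebras would lower the dimension by one at a time until a collinear pair appeared.

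In normal coordinates at $o$, each nonzero $Y\in\mathfrak s$ is $TU$ for a matrix $T\ne0$. The operator $\ad Y$ acts on $\h/\mathfrak s$ as $-T$. Suppose $T$ has eigenvalues $1,0$, so that $Y=u\p_u$. Then some nonzero $Z\in\h$ satisfies $[u\p_u,Z]=-Z$. This forces $Z=y(v)\p_u$ and gives a collinear pair. Hence every such $T$ is invertible or nilpotent.

\begin{subcase}
Some $T$ is invertible and $\nabla$ is not flat. On a surface $\rho$ determines $\mathcal R$, so by transitivity $\rho(o)$ is a nonzero $T$-invariant bilinear form. The eigenvalues of $T$ are therefore $\pm\sigma\neq0$. No nonzero tensor with an odd number of indices is $T$-invariant, so $\nabla\rho=0$ at $o$, and hence everywhere.

If the skew part of $\rho$ were nonzero, it would be a parallel area form, and such a form forces $\rho$ to be symmetric. So $\rho$ is symmetric, and $T$-invariance makes it nondegenerate. Thus $\nabla$ is the Levi-Civita connection of the metric $\rho$, which has constant nonzero curvature, and $\h$ is its three-dimensional isometry algebra. This algebra is simple, so $\lambda=0$. As $P(o)$ commutes with $T$, we get $P=aI+bJ$, where $J$ is the Hodge operator.

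Realize the metric, up to a constant factor, on the quadric $\epsilon_1x_1^2+\epsilon_2x_2^2+x_3^2=1$ with $\epsilon_i=\pm1$. In the coordinates $U=(x_1,x_2)/x_3$, the Killing forms $x_3dx_i-x_idx_3$ give $A=x_3^2I$. This is row 12.
\end{subcase}

\begin{subcase}
Some $T$ is invertible and $\nabla$ is flat. The tensor $\nabla P$ is not identically zero and satisfies $\Lie_Z\nabla P=\lambda(Z)\nabla P$ for $Z\in\h$. By transitivity it is nonzero at $o$, where it is $T$-invariant. The eigenvalues of $T$ therefore satisfy a relation $\sigma_i=\sigma_j+\sigma_k$, and we may take $Y=2u\p_u+v\p_v$. Since $P$ is analytic, $\Lie_YP=0$ gives
\[
P=\diag(a_1,a_2)+cvN_0,\qquad c\neq0 .
\]
The algebra $\h$ is the sum of its eigenspaces for $\ad Y$. By transitivity it contains $\p_u$ and some $Z=\p_v+\kappa v\p_u$. Any further element would put one of $v\p_u$, $u\p_u$, $u\p_v$ in $\h$. Each of these produces a collinear pair, the last one together with $[\p_u,u\p_v]=\p_v$. Finally $Z=[Z,Y]$, so $\Lie_ZP=0$, which means $c=\kappa(a_2-a_1)$. Scaling $\kappa$ to $1$ gives row 10.
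\end{subcase}

\begin{subcase}
All $T$ are nilpotent. Then $\mathfrak s=\langle Y\rangle$ and $\dim\h=3$. Choose $Z_2\in\h$ with $Z_1=[Y,Z_2]\notin\mathfrak s$. Then $[Y,Z_1]=\kappa Y$, and the Jacobi identity gives $[Y,[Z_2,Z_1]]=-\kappa Z_1$.

If $\kappa=0$, then $\langle Y,Z_1\rangle$ is an ideal of rank one at $o$. An ideal of a transitive algebra has constant rank, so this is a collinear pair. Hence $\kappa\ne0$ and $[\h,\h]=\h$. Therefore $\h\cong\mathfrak{sl}(2,\mathbb R)$ with nilpotent isotropy, and $\lambda=0$. In suitable coordinates this is the linear action near a point $U\neq0$.

Let $V_k$ be the irreducible module of dimension $k+1$. Invariant tensors correspond to vectors annihilated by $T$, with one such vector in each irreducible summand. Put $\theta=u\,dv-v\,du$ and $Np=\theta(p)U$. From $V_1\otimes V_1=V_2\oplus V_0$ and $V_2\otimes V_1=V_3\oplus V_1$ we obtain
\[
P=aI+bN,\qquad \Gamma(p,p)=c\,\theta(p)^2U+d\,\theta(p)\,p .
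\]
The only invariant one-forms are the multiples of $\theta$, so $\mathcal K$ contains $V_1$ or $V_2$. By the same count, the corresponding first integral is
\[
k_1\dot U+k_2\theta\,U\qquad\text{or}\qquad k_1U\cdot\dot U+k_2\theta\,U\cdot U,
\]
where $\theta=\theta(\dot U)$ and the products are symmetric. Along geodesics $\dot\theta=-d\,\theta^2$, so the derivatives of these expressions are
\begin{gather*}
(k_2-k_1d)\,\theta\,\dot U-(k_1c+k_2d)\,\theta^2U,\\
k_1\dot U\cdot\dot U+(2k_2-k_1d)\,\theta\,U\cdot\dot U-(k_1c+k_2d)\,\theta^2U\cdot U .
\end{gather*}
The second vanishes only for $k_1=k_2=0$. The first gives $k_2=k_1d$ and $c=-d^2$, so $A=I+dN$. This is row 11.
\end{subcase}
\end{case}

Cases 4--6 are exhaustive, and they prove the second main result.

\begin{theorem}\label{T2}
For a nonlinear system \eqref{sys}, either $\h=0$, or the system is equivalent to one in Table~\ref{tab2} with $\h$ exactly as listed. Conversely, for every system in the table, $\h$ contains the listed fields. If it contains more, the system is linear or also occurs in a row with a larger algebra.
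\end{theorem}

\begin{table}[ht]\centering\small
\caption{Normal forms. The capacity matrix is $C=AP$, and $\lambda$ is given by \eqref{lam}.}\label{tab2}
\begin{tabular}{rlll}\toprule
 & $A$ & $P$ & Basis of $\h$\\\midrule
1 & $e^{uR}A_0(v)$ & $e^{lu}P_0(v)$ & $\p_u$\\
2 & $e^{uR+vS}A_0$, $[R,S]=0$ & $e^{lu+mv}P_0$ & $\p_u,\ \p_v$\\
3 & $e^{uR}v^SA_0$, $[S,R]=R$ & $v^mP_0$ & $\p_u,\ E$\\
4 & $K(v)I$ & $\diag(f(v),g(v))$, $f\ne g$ & $\p_u,\ u\p_u$\\
5 & $K(v)I$ & $f(v)I+g(v)N_0$, $g\ne0$ & $\p_u,\ v\p_u$\\
6 & $K(v)I$ & $f(v)I$ & $\p_u,\ u\p_u,\ v\p_u$\\
7 & $\chi^{-1}e^{\kappa s}I$, $\chi\in\{1,v\}$ & $e^{ms}\diag(a_1,a_2)$ & $\p_u,\ u\p_u,\ \chi\p_v$\\
8 & $\chi^{-1}e^{\kappa s}I$ & $e^{ms}(aI+b|\chi|^{-1/2}e^{cs}N_0)$, $b\neq0$ & $\p_u,\ v\p_u,\ Y_c$\\
9 & $\chi^{-1}e^{\kappa s}I$ & $ae^{ms}I$ & $\p_u,\ u\p_u,\ v\p_u,\ Y_0$\\
10 & $I$ & $\diag(a_1,a_2)+(a_2-a_1)vN_0$ & $\p_u,\ \p_v+v\p_u,\ 2u\p_u+v\p_v$\\
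11 & $I+dN$ & $aI+bN$ & $v\p_u,\ u\p_v,\ u\p_u-v\p_v$\\
12 & $\Lambda^{-1}I$ & $aI+bJ$ & $\p_u+\epsilon_1uE,\ \p_v+\epsilon_2vE,$\\
 & & & $\epsilon_2v\p_u-\epsilon_1u\p_v$\\
\bottomrule
\end{tabular}

\medskip
\parbox{\textwidth}{Here $A$ and $P$ are nonsingular, $R,S$ are constant matrices, and $A_0,P_0$ are constant except in row 1. Further, $a_1\neq a_2$, $\chi(v)\neq0$ is a polynomial of degree at most two, $s=\int dv/\chi$, $Y_c=\chi\p_v+(\frac12\chi'+c)u\p_u$, $\Lambda=1+\epsilon_1u^2+\epsilon_2v^2>0$ with $\epsilon_i=\pm1$, and
\[
N=\begin{pmatrix}-uv&u^2\\-v^2&uv\end{pmatrix},\qquad
J=\Lambda^{-1/2}\begin{pmatrix}uv&-\epsilon_1-u^2\\ \epsilon_2+v^2&-uv\end{pmatrix}.
\]}
\end{table}

The conditions of Table~\ref{tab1} that refer to $\h$ can also be solved explicitly. For $X_1$ and $X_2$, take $G=\p_u$ and apply Lemma~\ref{L3}. The condition $P=\nabla G$ becomes
\begin{equation}\label{gal}
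A=e^{uR}A_0(v),\qquad C=\frac12\begin{pmatrix}2K_u&K_v+L_u\\2M_u&M_v+D_u\end{pmatrix}.
\end{equation}
Suppose also that $P^{-1}G\in\h$. This field commutes with $G$ by Lemma~\ref{L2}. It cannot form a collinear pair with $G$, because \eqref{Gam} would make $\nabla G$ singular. So it is either a constant multiple of $G$, or equal to $\p_v$ in suitable coordinates. Hence, for $\nu\ne-1$, the non-flat systems with projective symmetry are, up to equivalence, those of the form \eqref{gal} for which
\[
(K_u,M_u)=a\,(K,M)\ \text{ with $a$ constant},\qquad\text{or}\qquad A\text{ is as in row 2}.
\]
The second condition is sufficient because it makes $P$ constant.

For $X_6$, the field $W=P^{-1}\p_u$ is affine and independent of $u$, so $W=(c_1+c_2v)\p_u+(c_3+c_4v)\p_v$, and $\Lie_WP=0$. If $c_3=c_4=0$, we may take $W=v\p_u$, and then $P^{-1}=vI+g(v)N_0$. Otherwise $P$ has a constant matrix in the commuting frame $\p_u,W$. That is, $PW=\p_u$ and $P\p_u=a\p_u+bW$ with constants $a$ and $b\neq0$.

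\begin{corollary}\label{cor}
The algebra $\g$ is infinite-dimensional if and only if the system is linear or equivalent to
\[
a\,u_t+g(v)\,v_t=\Delta_\nu u,\qquad f(v)\,v_t=\Delta_\nu v,\qquad a=\mathrm{const}.
\]
Otherwise $\dim\g\le9$ for $\nu\in\{0,3\}$, and $\dim\g\le8$ for all other $\nu$. For every $\nu$, the bound is attained by $u_t=v\Delta_\nu u$, $v_t=v\Delta_\nu v$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{T1} and Case 3. Otherwise $\dim\g=k+\dim\h+e$, where $k=3$ for $\nu=0$, $k=2$ for $\nu\ne0$, and $e$ counts the generators of Table~\ref{tab1}. We have $\dim\h\le4$ by Theorem~\ref{T2} and $e\le3$ by Theorem~\ref{T1}. So $\dim\g\le k+6$ unless $\dim\h=4$ and $e=3$.

In that case $\nabla$ is flat, $P$ is scalar, and $X_6$ is admitted. Hence $P=v^{-1}I$ in suitable affine coordinates. For this system $\h=\langle\p_u,u\p_u,v\p_u,v\p_v\rangle$, and $X_5$, $X_6$ are admitted for all $\nu$. The generator $X_4$ is never admitted. The generator $X_3$ is admitted exactly when $2(2-\nu)/(\nu-1)=-1$, that is, when $\nu=3$.
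\end{proof}

The generators of Table~\ref{tab1} occur for fully coupled systems in the original form \eqref{sys}. For example, consider
\begin{equation}\label{ex}
\begin{aligned}
9e^{4u-v}u_t&=z^{-\nu}\big[z^\nu e^{4u-v}(2u_z+v_z)\big]_z,\\
9e^{4v-u}v_t&=z^{-\nu}\big[z^\nu e^{4v-u}(u_z+2v_z)\big]_z .
\end{aligned}
\end{equation}
In the variables $y=u+v$, $w=u-v$ it becomes the uniformly parabolic system
\[
3y_t=\Delta_\nu y+\tfrac32y_z^2+\tfrac56w_z^2,\qquad 9w_t=\Delta_\nu w+9y_zw_z .
\]
Here $\mathcal R(\p_y,\p_w)\p_y=\frac{27}2\p_w\ne0$. The field $G=2\p_y=\p_u+\p_v$ lies in $\h$ and satisfies $\nabla G=\diag(3,9)=P$ and $P^{-1}G=G/3$. Thus, for every $\nu$, system \eqref{ex} admits
\[
t^2\p_t+tz\p_z-\Big(\frac{z^2}4+\frac{(1+\nu)t}6\Big)(\p_u+\p_v).
\]
Its algebra is finite-dimensional, so no point transformation linearizes it. This contradicts the conclusion of \cite{sr}.

The generators $X_3$ and $X_4$ are tied to the geometry. For $\nu=0$, $X_3$ is the analogue of Ovsiannikov's symmetry of $u_t=(u^{-4/3}u_x)_x$. Now let $A$ be any constant nonsingular matrix. In a sphere ($\nu=2$), arbitrary capacities $C_i=C_i(u/v)$ give the symmetry $\p_z-z^{-1}(u\p_u+v\p_v)$. In a cylinder ($\nu=1$), arbitrary capacities $C_i=e^{-2v}c_i(u)$ give the symmetry $z\ln z\,\p_z+(1+\ln z)\p_v$.

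\section{Conclusion}
The Lie point symmetries of \eqref{sys} have been determined for all analytic constitutive functions with nonsingular capacity and diffusion matrices, and for all real $\nu$. The generators whose state-space part does not involve $z$ come from the kernel and from the algebra $\h$, whose normal forms are given in Table~\ref{tab2}.

The remaining generators of a nonlinear system are governed by the curvature of the connection defined by the diffusion matrix. A curved connection allows only Galilei and projective symmetries, and these require $P=\nabla G$. A flat connection allows only the radial generators $X_3$, $X_4$ and the shifts $X_5$, $X_6$, $X_\varphi$. A finite-dimensional algebra has dimension at most eight, except for $\nu=0$ and $\nu=3$, where nine is reached.

Singular diffusion matrices lie outside this analysis, and the parameters within each row of Table~\ref{tab2} have not been normalized further. The invariant solutions generated by $X_2$, $X_3$ and $X_4$ are a natural subject for later work.

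\end{document}
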